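\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathsf P}
\newcommand{\rc}{r_{\mathrm{cut}}}
\newcommand{\sLJ}{\sigma_{\mathrm{LJ}}}
\newcommand{\eLJ}{\varepsilon_{\mathrm{LJ}}}
\newcommand{\kb}{k_{\mathrm{bond}}}

\begin{document}
\title{Coupled replicas of a toy protein model obey an exact and nontrivial ultrametric law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work gives a proof of nontrivial ultrametricity in the heteropolymer model of Bikulov and Zubarev, for which the evidence has so far been numerical. We keep their energy function and their Pearson overlap of mean pairwise energies, and treat each sequence separately. We consider long chains with strong hydrophobic attraction and soft bonds, and couple the replicas by lower bounds on some of their overlaps. If the bounds belong to an explicitly described set of levels, then the entire distance matrix converges to an ultrametric. A deviation of any fixed size has probability at most $e^{-cN\ln N}$, where $N$ is the chain length. For a short-range attraction we determine the levels of the full Gibbs distribution. For almost every sequence with hydrophobic fraction $p$ there is exactly one intermediate level, $q_*=4p/(1+3p)$. For Gibbs distributions restricted to micellar states we obtain two arbitrary intermediate levels at the original cutoff radius, and trees of any depth at a shorter one. In these cases every triangle is asymptotically ultrametric. The hierarchy originates in the entropy of permutations of residues. The results are asymptotic, and the required attraction and bond stiffness depend on $N$.
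\end{abstract}

\section{Introduction}

A distance $D$ is an ultrametric if the two longest sides of every triangle are equal. A finite set with such a distance is the set of leaves of a rooted tree, which is why ultrametricity serves as the mathematical expression of hierarchy \cite{rtv}.

In physics this structure first appeared in Parisi's solution of the mean-field spin glass \cite{parisi,mpstv}. Panchenko later derived it from the Ghirlanda--Guerra identities \cite{panchenko}. A standard way to test it is to couple real replicas: two overlaps of a triple are constrained, and the third is observed \cite{fpv,cmp}. This test also reaches distances that independent sampling rarely produces.

Frauenfelder and co-workers proposed that the conformational substates of a protein form a similar hierarchy \cite{frauenfelder}. Theoretical work on this hypothesis has followed three lines. Models of $p$-adic diffusion assume the hierarchy and derive its kinetic consequences \cite{avetisov}. Replica and cavity calculations predict glassy phases of random heteropolymers \cite{sg,mmm}. Computational studies look for ultrametric triangles directly.

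The closest work belongs to the third line. Bikulov and Zubarev \cite{bz} simulated a chain of $128$ point residues of four types, with $50$ replicas for each sequence. At a tolerance of $5\%$, more than half of the triangles were ultrametric for $45$ of $50$ sequences. On average $65\%$ of the triangles were ultrametric and $46\%$ were nontrivially so. Zubarev then carried out related computations for RNA \cite{rna1,rna2}. He also proved that a kinetic metric on a graph with random energies approaches, on a logarithmic scale, the single-linkage ultrametric as the spread of the energies grows \cite{er}. That theorem concerns barriers. We know of no earlier proof for the overlap distance in the model of \cite{bz}.

The present work supplies such a proof for coupled replicas, in the regime of strong attraction and soft bonds. Theorem~\ref{main} attaches a set of \emph{levels} to an ensemble of macrostates. It shows that $M-1$ constraints placed at these levels determine all the distances between $M$ replicas, and that the result is an ultrametric. Theorem~\ref{equil} finds the levels of the full Gibbs distribution when the attraction has short range. For the composition used in \cite{bz} it implies the following statement about three independent equilibrium replicas:
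\[
\text{given } q_{12}\ge\tfrac{8}{11}\text{ and }q_{13}\ge\tfrac{8}{11},\qquad q_{23}\to\tfrac{8}{11}.
\]
If the two replicas shared independently chosen contacts with the first, the limit would be $(8/11)^2$. Theorem~\ref{micelle} shows that every finite set of levels occurs in suitable restricted ensembles.

It is important to separate trivial ultrametricity, in which all triangles are equilateral, from the nontrivial kind. The former arises for random points in high dimension \cite{z14}. It is also what our theorems give for replicas with no constraints. The nontrivial structure appears when one conditions on closeness. For this sampling rule we replace a majority of triangles by all triangles, a fixed tolerance by an arbitrarily small one, and a majority of sequences by almost all sequences. We do not analyse the annealing procedure of \cite{bz} at its particular parameter values.

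Several ideas are borrowed. The nested sets of contacts that we use form the principal partition of a graph \cite{fujishige}. Bolthausen and Kistler showed that a chain of optimal subsets can produce ultrametricity in a nonhierarchical random energy model \cite{bk}. A similar decomposition by density governs the recovery of planted subgraphs \cite{lprz}. Finding ground states by counting contacts goes back to the theory of sticky disks \cite{hr}.

Section 2 describes the model and its macrostates. Section 3 proves the general ultrametric law stage by stage. Section 4 computes the levels and the fractions of triangles. The last section discusses limitations and open questions.

\section{Description of the toy model and of its macrostates}

We use the model of \cite{bz}. The chain consists of $N$ residues at points $r_1,\dots,r_N\in\mathbb R^3$, and we fix $r_1=0$ to remove translations. Each residue is hydrophobic, positive, negative or neutral, and has a charge $z_i\in\{0,\pm1\}$. The number of hydrophobic residues is denoted by $n$. We always assume that $n/N$ stays bounded away from zero.

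The energy is $E=\sum_{i<j}u_{ij}$. With $r=r_{ij}=|r_i-r_j|$, the pair energy $u_{ij}$ is the sum of the following terms:
\begin{itemize}
\item the repulsion $\varepsilon_{\rm rep}(\sigma_{\rm rep}/r)^{12}$, if $r<\sigma_{\rm rep}$;
\item the potential $U_{\rm LJ}(r)=4\eLJ[(\sLJ/r)^{12}-(\sLJ/r)^6]$, if both residues are hydrophobic, $|i-j|>1$ and $r\le\rc$;
\item for $|i-j|>1$, the term $k_{\rm coul}z_iz_je^{-r/\lambda_{\rm Debye}}/r$, replaced by $k_{\rm coul}z_iz_j/r_{\min}$ if $r<r_{\min}$;
\item the bond energy $\frac12\kb(r-r_{\rm bond})^2$, if $|i-j|=1$.
\end{itemize}
We assume $\rc>\sLJ$. The depth $g=-\min_{r\le\rc}U_{\rm LJ}(r)$ is then positive and proportional to $\eLJ$. We put $\phi=U_{\rm LJ}/g$, so that $\phi\ge-1$ on $(0,\rc]$, and write
\[
E=gV+W,
\]
where $gV$ is the total Lennard-Jones energy. Every term of $W$ is bounded below.

Two hydrophobic residues are \emph{linked} if their distance is at most $\rc$. A link with $|i-j|>1$ is a \emph{contact}. The links between chain neighbours divide the hydrophobic residues into intervals, which we call \emph{blocks}. Blocks of length one and two are \emph{singlets} and \emph{doublets}, and the others are \emph{long}.

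A \emph{macrostate} $\alpha$ is the set of all configurations with given blocks and a given set of contacts $\Gamma_\alpha$, provided this set of configurations is not empty. Let $Z_\alpha=\int_\alpha e^{-\beta E}$, and let $\langle\cdot\rangle_\alpha$ be the Gibbs average over $\alpha$. The Gibbs probability of $\alpha$ is proportional to $Z_\alpha$. As in \cite{bz}, the overlap $q_{\alpha\alpha'}$ is the Pearson correlation coefficient of the vectors $\bar u^\alpha=(\langle u_{ij}\rangle_\alpha)_{i<j}$ and $\bar u^{\alpha'}$, and the distance is $D=1-q$.

Let $V_\alpha=\inf_\alpha V$. A slight contraction moves any configuration into the interior of its macrostate and changes $V$ only slightly. Hence values arbitrarily close to $V_\alpha$ are taken on sets of positive volume.

Consider a permutation $\pi$ of the hydrophobic residues that permutes the singlets of $\alpha$, permutes its doublets without reversing them, and fixes the other residues. We call $\pi$ \emph{admissible} if $\pi\Gamma_\alpha$ contains no pair of chain neighbours. In that case, placing residue $\pi(i)$ at the point $r_i$ gives a macrostate with the same blocks, with contacts $\pi\Gamma_\alpha$, and with the same infimum of $V$. We call it an \emph{isomer} of $\alpha$. Isomerism is an equivalence relation, and every isomer of $\alpha$ comes from the same number of permutations.

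\begin{lemma}\label{phys}
Fix the sequence and a macrostate $\alpha$.

(a) As $g\to\infty$ with the other parameters fixed, $-(\beta g)^{-1}\ln Z_\alpha\to V_\alpha$ and $\langle V\rangle_\alpha\to V_\alpha$. Moreover, $\bar u^\alpha_{ij}/g=\langle\phi(r_{ij})\rangle_\alpha+o(1)$ for contacts, and $\bar u^\alpha_{ij}/g=o(1)$ for all other pairs.

(b) There is $k_0(N)>0$ such that, for $0<\kb\le k_0(N)$ and all $g$, any two isomers satisfy $Z_\alpha\le4^NZ_{\alpha'}$.
\end{lemma}

\begin{proof}
(a) The bonds make $e^{-\beta W}$ and $e^{-\beta W/2}$ integrable. The first limit follows by bounding $V$ below by $V_\alpha$, and by restricting the integral to the set where $V$ is close to $V_\alpha$. Jensen's inequality gives
\[
\exp\bigl(\beta\langle gV+W/2\rangle_\alpha\bigr)\le Z_\alpha^{-1}\int_\alpha e^{-\beta W/2}.
\]
Thus $\langle g(V-V_\alpha)+W/2\rangle_\alpha\le o(g)$. Since $V\ge V_\alpha$ and the terms of $W$ are bounded below, $\langle V\rangle_\alpha\to V_\alpha$ and each term of $W$ has mean $o(g)$.

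(b) Call a cluster either a connected component of the graph of links or a single hydrophilic residue. Suppose there are $\nu$ clusters. Describe a configuration by one reference point in each cluster and by the relative coordinates $y$ inside the clusters, which are bounded. By translation invariance we may fix one reference point instead of $r_1$. Then $Z_\alpha=\int Y_\alpha(y)\,d\omega_\alpha(y)$, where the measure $\omega_\alpha$ includes the link conditions, the repulsion and the Lennard-Jones terms inside the clusters. An admissible permutation carries $\omega_\alpha$ into $\omega_{\alpha'}$.

The factor $Y_\alpha$ is the integral of everything else over the reference points, and it does not involve $g$. Write these points as $x/\sqrt{\kb}$ and let $\kb\to0$. For almost every $x$, the Coulomb terms and the repulsion between clusters tend to zero, and no additional links are present. A bond between clusters $A$ and $B$ has limiting energy $\frac12|x_A-x_B|^2$. For $\kb\le1$ its energy is at least $\frac14|x_A-x_B|^2-\mathrm{const}$. Dominated convergence and the matrix-tree theorem give, uniformly in $y$,
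\[
\kb^{3(\nu-1)/2}\,Y_\alpha(y)\longrightarrow(2\pi/\beta)^{3(\nu-1)/2}\,\tau_\alpha^{-3/2}.
\]
Here $\tau_\alpha$ counts the spanning trees of the connected multigraph that the $N-1$ bonds form on the clusters. Since $1\le\tau_\alpha\le2^{N-1}$, the claim follows.
\end{proof}

By the \emph{regime of strong attraction and soft bonds} we mean that $N\to\infty$ with
\begin{equation}\label{regime}
0<\kb\le k_0(N),\qquad \eLJ\ge\varepsilon_0(N,\kb),
\end{equation}
where $\varepsilon_0$ is sufficiently large. For each $N$ there are finitely many sequences and macrostates, so the same bounds serve for all of them. The temperature and the remaining parameters are fixed. In particular, the temperature, the repulsion and the electrostatics may be those of \cite{bz}.

\section{Scheme for proving the ultrametricity of the energy landscape}

The argument consists of six stages. The first defines the levels and states the result, and the other five prove it. Error terms refer to $N\to\infty$ and are uniform over the macrostates considered.

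\medskip\noindent
\textbf{Stage 1. Definition of the levels.}
Regard a set $F\subset\Gamma_\alpha$ as a multigraph whose vertices are the blocks of $\alpha$. Its rank is the number of edges in a spanning forest. Put
\[
w(F)=\frac{|F|}{|\Gamma_\alpha|},\qquad \rho_\alpha(F)=\frac{\operatorname{rank}F}{n}.
\]
The rank of a graph is monotone and submodular:
\begin{equation}\label{sub}
\rho_\alpha(F\cap F')+\rho_\alpha(F\cup F')\le\rho_\alpha(F)+\rho_\alpha(F').
\end{equation}
Let $I_\alpha$ be the greatest convex function on $[0,1]$ such that $I_\alpha(w(F))\le\rho_\alpha(F)$ for all $F\subset\Gamma_\alpha$.

Suppose that for each $N$ we are given a sequence and a probability distribution $\PP$ on its macrostates. We call this ensemble \emph{regular} if the following conditions hold on its support.
\begin{enumerate}
\item[(R1)] Each residue has at most $\Delta$ contacts, where $\Delta$ is a constant. Long blocks contain $o(n)$ residues, and $|\Gamma_\alpha|/n\to\gamma>0$.
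\item[(R2)] $\|\bar u^\alpha/g+\mathbf 1_{\Gamma_\alpha}\|^2=o(n)$ in the Euclidean norm.
\item[(R3)] $\PP(\alpha')\ge4^{-N}\PP(\alpha)$ for every isomer $\alpha'$ of $\alpha$.
\item[(R4)] The functions $I_\alpha$ converge uniformly to a function $I$.
\end{enumerate}
These conditions are verified in Section 4.

Centering changes $\mathbf 1_{\Gamma_\alpha}$ by a vector of squared norm $|\Gamma_\alpha|^2/\binom N2=O(1)$. Therefore (R1) and (R2) give
\begin{equation}\label{contact}
q_{\alpha\alpha'}=\frac{|\Gamma_\alpha\cap\Gamma_{\alpha'}|}{\gamma n}+o(1).
\end{equation}
By (R1), the dependence of $w(F)$ on $\alpha$ is also $o(1)$.

One edge changes the rank by at most one, so the slopes of $I_\alpha$ lie in $[0,\Delta/2]$. A spanning forest of $F$ touches at most $2n\rho_\alpha(F)$ blocks, so $|F|\le2\Delta n\rho_\alpha(F)+o(n)$. Hence $I(q)\ge\gamma q/(2\Delta)$. It follows that $I$ is convex, continuous and strictly increasing, with $I(0)=0$.

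The \emph{levels} are $0$, $1$, and those points of $(0,1)$ that have no neighbourhood on which $I$ is affine. They form a closed set. We write $t^-$ for the largest level not exceeding $t$.

Now draw $M$ replicas $\alpha_1,\dots,\alpha_M$ independently from $\PP$, and denote their overlaps by $q_{ml}$. Fix thresholds $t_{ml}=t_{lm}\in[0,1)$, and condition on the event
\[
A=\{q_{ml}\ge t_{ml}\text{ for all pairs with }t_{ml}>0\}.
\]
A zero threshold imposes no constraint. For $m\ne l$ define
\[
\hat t_{ml}=\max_{m=m_0,m_1,\dots,m_h=l}\ \min_i\,t_{m_im_{i+1}} .
\]
Joining two paths shows that $\hat t_{ml}\ge\min(\hat t_{mj},\hat t_{jl})$. Thus $1-\hat t$ is an ultrametric, known as the subdominant ultrametric of $1-t$ \cite{rtv}.

\begin{theorem}\label{main}
Let the ensemble be regular, and fix $M$, the thresholds and $\eta>0$. There is $c>0$ such that for large $N$, with conditional probability at least $1-e^{-cN\ln N}$ given $A$,
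\[
(\hat t_{ml})^--\eta\le q_{ml}\le\hat t_{ml}+\eta\qquad\text{for all }m\ne l.
\]
In particular, if all thresholds are levels, every distance $D_{ml}$ lies within $\eta$ of the ultrametric $1-\hat t_{ml}$.
\end{theorem}

For the proof, choose a spanning tree $\mathcal T$ on $\{1,\dots,M\}$ that maximizes the sum of the thresholds. Then $\hat t_{ml}$ is the smallest threshold on the path from $m$ to $l$ in $\mathcal T$. Indeed, otherwise an edge of a better path could replace the weakest edge of this one. Put
\[
J=\sum_{e\in\mathcal T}I(t_e).
\]

\medskip\noindent
\textbf{Stage 2. Entropy cost of prescribed contacts.}
Each independent contact costs a factor of order $1/n$, whereas contacts that close cycles cost nothing to leading order. The upper bound reads as follows.

\begin{lemma}\label{cost}
Uniformly over $x\ge0$ and over sets $B$ of at most $\Delta n$ pairs,
\[
\PP\{\alpha:\rho_\alpha(B\cap\Gamma_\alpha)\ge x\}\le n^{-xn+o(n)}.
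\]
\end{lemma}

\begin{proof}
Condition on the class of isomers of some $\alpha_0$, with $b_1$ singlets and $b_2$ doublets. By (R3), at the price of a factor $4^N=n^{o(n)}$, we may take $\alpha=\pi\alpha_0$ with $\pi$ uniform among admissible permutations.

We first bound their number from below. Start from the identity. For $j=2,\dots,b_1$ in turn, either do nothing or exchange the $j$th singlet with an earlier one. Then do the same with the doublets. Different sequences of choices give different permutations.

An exchange of blocks $X$ and $Y$ can destroy admissibility in only three cases: $Y$ has a contact with a chain neighbour of $X$; $X$ has a contact with a chain neighbour of $Y$; or $X$ and $Y$ are adjacent along the chain. For a given $X$ this excludes at most $2\Delta+4\Delta+2$ blocks $Y$. Step $j$ therefore has at least $\max(1,j-6\Delta-2)\ge j/(6\Delta+3)$ allowed choices. Using $b!\ge n^be^{-n}$, we obtain at least $n^{b_1+b_2}e^{-O(n)}$ admissible permutations.

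If the event occurs, some $F\subset B$ with $|F|\ge xn$ is a forest on the blocks and satisfies $\pi^{-1}F\subset\Gamma_{\alpha_0}$. There are at most $2^{\Delta n}$ choices of $F$. Such a forest has at most $b_1+b_2+o(n)-xn$ trees, counting isolated blocks. The image of each root under $\pi^{-1}$ can be chosen in at most $n$ ways. Given the image of its parent, the image of any other block can be chosen in at most $\Delta$ ways. So at most $2^{\Delta n}\Delta^nn^{b_1+b_2-xn+o(n)}$ permutations produce the event. Dividing the two counts proves the lemma.
\end{proof}

By \eqref{contact} and the definition of $I$, it follows that for every fixed $\alpha'$ in the support and $0\le t\le1$,
\begin{equation}\label{pair}
\PP\{\alpha:q_{\alpha\alpha'}\ge t\}\le n^{-I(t)n+o(n)}.
\end{equation}

\medskip\noindent
\textbf{Stage 3. Construction of nested sets of contacts.}

\begin{lemma}\label{nested}
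Fix a small $\theta>0$. For large $N$, every $\alpha$ in the support has subsets $F_\alpha(t)\subset\Gamma_\alpha$, increasing in $t\in[0,1-3\theta]$, with the following properties. First, $w(F_\alpha(t))\ge t+\theta$. Second, for each $t$ the set $F_\alpha(t)$ takes at most $n^{I(t+3\theta)n+o(n)}$ values as $\alpha$ varies.
\end{lemma}

\begin{proof}
Choose a configuration in $\alpha$ and a cubic grid of side $L$. Assign each singlet and doublet to the cube containing its first residue. Delete all contacts between different cubes and all contacts of long blocks. For a randomly shifted grid, a given contact joins different cubes with probability at most $9\rc/L$. Hence, for a large constant $L$ and a suitable shift, the remaining set $\Gamma'$ has $w(\Gamma')\ge1-\theta$. A region of diameter $\rc$ holds at most $\Delta+3$ hydrophobic residues, so the components of $\Gamma'$ have bounded size.

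For $\mu>0$ maximize $f_\mu(F)=\mu w(F)-\rho_\alpha(F)$ over $F\subset\Gamma'$. If $\mu<\mu'$, inequality \eqref{sub} gives
\[
f_\mu(F\cap F')+f_{\mu'}(F\cup F')\ge f_\mu(F)+f_{\mu'}(F')+(\mu'-\mu)\,w(F\setminus F').
\]
So every maximizer $F$ of $f_\mu$ is contained in every maximizer $F'$ of $f_{\mu'}$. The problem splits over the components of $\Gamma'$. When the maximizer in a component changes, the old and the new sets are both optimal at that value of $\mu$. Increasing $\mu$ and updating one component at a time, we obtain an increasing chain of maximizers from $\emptyset$ to $\Gamma'$ with steps of bounded size.

Let $F=F_\alpha(t)$ be the first member with $w(F)\ge t+\theta$. Then $w(F)\le t+2\theta$ for large $N$. With the corresponding $\mu$, every $B\subset\Gamma_\alpha$ satisfies
\[
\rho_\alpha(B)\ge\rho_\alpha(B\cap\Gamma')\ge\rho_\alpha(F)+\mu\bigl(w(B)-\theta-w(F)\bigr).
\]
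This affine function of $w(B)$ lies below $I_\alpha$. Hence
\[
\rho_\alpha(F)\le I_\alpha(w(F)+\theta)\le I(t+3\theta)+o(1).
\]

To specify $F$, first choose the blocks, and then those blocks that are not roots of a spanning forest. There are at most $4^n$ ways to do this. Next choose a parent for each such block, in at most $n^{n\rho_\alpha(F)}$ ways. The components are now known and have bounded size, so there are $e^{O(n)}$ choices for the contacts inside them.
\end{proof}

\medskip\noindent
\textbf{Stage 4. Probability of the constraints.}
We show that
\begin{equation}\label{lower}
\PP^{\otimes M}(A)\ge n^{-Jn-o(n)}.
\end{equation}
The argument is the usual entropy proof of Sidorenko's inequality for trees (see, e.g., \cite{ls}).

For $e\in\mathcal T$, let $\Lambda_e(\alpha)$ be the list of the sets $F_\alpha(t_{e'})$ with $e'\in\mathcal T$ and $t_{e'}\le t_e$. All of them are subsets of $F_\alpha(t_e)$. Therefore $\Lambda_e$ takes at most $K_e=n^{I(t_e+3\theta)n+o(n)}$ values. Let $p_e$ be its distribution, and let $A'$ be the event that $\Lambda_e$ agrees at the two ends of every edge $e\in\mathcal T$. On $A'$, all replicas along the path from $m$ to $l$ have the same set $F_\alpha(\hat t_{ml})$. Hence $q_{ml}\ge\hat t_{ml}+\theta-o(1)\ge t_{ml}$, and so $A'\subset A$.

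Define a distribution $\mathsf Q$ as follows. Draw a root replica from $\PP$. Draw each child from $\PP$ conditioned to have the same $\Lambda_e$ as its parent, where $e$ is the edge between them. Under $\mathsf Q$ each replica has law $\PP$, and the density of $\mathsf Q$ with respect to $\PP^{\otimes M}$ is $\mathbf 1_{A'}/\prod_ep_e(\Lambda_e)$. By Jensen's inequality,
\[
\PP^{\otimes M}(A')=\mathsf E_{\mathsf Q}\prod_ep_e(\Lambda_e)\ge\exp\sum_e\mathsf E_{\PP}\ln p_e(\Lambda_e)\ge\prod_eK_e^{-1}.
\]
The last step holds because the entropy of $p_e$ is at most $\ln K_e$. Since $\theta$ is arbitrary and $I$ is continuous, \eqref{lower} follows.

\medskip\noindent
\textbf{Stage 5. Intersection of optimal sets.}
Call $F\subset\Gamma_\alpha$ \emph{$(t,\xi)$-optimal in $\alpha$} if $w(F)\ge t-\xi$ and $\rho_\alpha(F)\le I(t)+\xi$. The next lemma is the source of the strong triangle inequality.

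\begin{lemma}\label{meet}
Let $s\in(0,1)$ be a level, $s\le t<1$ and $\eta>0$. There is $\xi>0$ such that, for large $N$, an $(s,\xi)$-optimal set $F$ and a $(t,\xi)$-optimal set $C$ in the same macrostate satisfy $w(F\cap C)\ge s-\eta$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\xi\to0$ and $N\to\infty$. Since $I$ is strictly increasing, $w(F)\to s$ and $w(C)\to t$. Along a subsequence, $w(F\cap C)\to s-d$ with $d\ge\eta$, and then $w(F\cup C)\to t+d$. By \eqref{sub},
\[
I(t+d)-I(t)\le I(s)-I(s-d).
\]
A convex function with this property is affine on $[s-d,t+d]$. This is impossible, because $s$ is a level.
\end{proof}

\medskip\noindent
\textbf{Stage 6. Verification of ultrametricity.}
Call an event \emph{negligible} if its intersection with $A$ has probability at most $n^{-(J+c)n}$ for some $c>0$ and all large $N$. By \eqref{lower}, it suffices to show that the failure of Theorem~\ref{main} is negligible. Lemma~\ref{cost} and \eqref{pair} are uniform in the other replica. Their bounds therefore multiply along any rooted tree, when we sum over the replicas starting from the leaves.

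Suppose that $q_{ml}>\hat t_{ml}+\eta$, which requires $\hat t_{ml}+\eta<1$. In $\mathcal T$, replace the weakest edge of the path from $m$ to $l$ by the edge $ml$. Applying \eqref{pair} along the new tree gives the exponent $J+I(\hat t_{ml}+\eta)-I(\hat t_{ml})>J$. This event is thus negligible.

For the lower bound put $s=(\hat t_{ml})^-$. If $s=0$, the bound follows from \eqref{contact}. Let $s>0$ and fix $\xi>0$. Take $\theta$ so small that $I(s+3\theta)<I(s)+\xi$, and let $\mathcal F$ be the family of all values of $F_\alpha(s)$. Two further events are negligible.

The first is that $\rho_{\alpha_j}(\Gamma_{\alpha_i}\cap\Gamma_{\alpha_j})>I(t_{ij})+\xi$ for some edge $ij$ of $\mathcal T$, taken in either order. To see this, root $\mathcal T$ at $i$, and use Lemma~\ref{cost} on this edge and \eqref{pair} on the others.

The second is that $\rho_{\alpha_j}(F\cap\Gamma_{\alpha_j})>I(s)+\xi$ for some replica $j$ and some $F\in\mathcal F$. For a given $j$, Lemmas~\ref{cost} and~\ref{nested} and a union bound over $\mathcal F$ bound its probability by $n^{-c'n}$ with $c'>0$. Rooting $\mathcal T$ at $j$ supplies the further factor $n^{-Jn+o(n)}$.

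Assume that $A$ occurs and that neither of these events does. Let $m=m_0,\dots,m_h=l$ be the path in $\mathcal T$, and put
\[
C_i=\Gamma_{\alpha_{m_i}}\cap\Gamma_{\alpha_{m_{i+1}}},\qquad F_0=F_{\alpha_m}(s),\qquad F_{i+1}=F_i\cap C_i .
\]
In $\alpha_{m_i}$, the set $C_i$ is $(t_{m_im_{i+1}},\xi)$-optimal, and its threshold is at least $s$. Also $\rho_{\alpha_{m_i}}(F_i)\le I(s)+\xi$, since $F_i\subset F_0\cap\Gamma_{\alpha_{m_i}}$.

Using Lemma~\ref{meet} backwards from $\eta_h=\eta/2$, choose $0<\eta_0\le\dots\le\eta_h$ such that, for $\xi\le\eta_0$ and large $N$,
\[
w(F_i)\ge s-\eta_i\quad\Longrightarrow\quad w(F_{i+1})\ge s-\eta_{i+1}.
\]
These numbers do not depend on $\xi$, so we may take $\xi=\eta_0$. Since $w(F_0)\ge s$, we get $w(F_h)\ge s-\eta/2$. Both $\alpha_m$ and $\alpha_l$ contain the contacts $F_h$, so \eqref{contact} gives $q_{ml}\ge s-\eta$. This proves Theorem~\ref{main}.\qed

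\section{Analytical results}

This section applies the scheme to the full Gibbs distribution and to ensembles of micelles. It then evaluates the triangle statistics of \cite{bz}.

Let the residue types be independent and identically distributed, with probability $p\in(0,1)$ for the hydrophobic type. The chain of length $N$ consists of the first $N$ terms of one infinite sequence.

\begin{theorem}\label{equil}
There is an absolute constant $\zeta>0$ with the following property. Let $\sLJ<\rc\le(1+\zeta)\sLJ$. For almost every sequence, in the regime \eqref{regime}, the conclusion of Theorem~\ref{main} holds for the full Gibbs distribution. Its levels are exactly
\[
0,\qquad q_*=\frac{4p}{1+3p},\qquad 1 .
\]
\end{theorem}

\begin{proof}
Take $\rc$ as the unit of length, and put $V_0=\inf V$. Call $\alpha$ a ground macrostate if $V_\alpha=V_0$. By Lemma~\ref{phys}(a), for large $\varepsilon_0$ the other macrostates have total probability at most $e^{-N^2}$. This is negligible in comparison with \eqref{lower}. It therefore suffices to prove that the Gibbs distribution on ground macrostates is regular, and to compute $I$. Condition (R3) is Lemma~\ref{phys}(b).

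\emph{A geometric fact.} A sphere carries at most $12$ points with mutual angles of at least $60^\circ$ \cite{sw}. A closed hemisphere carries at most $9$ \cite{ft,musin}. Two nonzero points of the unit ball at distance at least $1$ subtend an angle of at least $60^\circ$. By compactness, there is $\kappa\in(0,1/3)$ such that:
\begin{quote}
(K) A set in the shell $1/3\le|x|\le1$ with mutual distances at least $1-\kappa$ has at most $12$ points. If it lies in a closed half-space bounded by a plane through the origin, it has at most $9$.
\end{quote}

\emph{Separation of residues.} For small $\zeta$, the function
\[
\phi(r)=\frac{\sLJ^6r^{-12}-r^{-6}}{1-\sLJ^6}
\]
decreases on $(0,1]$, and $\phi(1)=-1$. We choose $\zeta$ so small that $\phi(r)\ge4(1+2/r)^3$ for all $r\le1-\kappa$.

Suppose that the shortest contact has length $r\le1-\kappa$. Hydrophobic residues whose indices have the same parity are at least $r$ apart. Comparing volumes, an end of this contact has at most $2(1+2/r)^3\le\phi(r)/2$ contacts. Moving it far away lowers $V$ by at least $\phi(r)/2$. Hence $\phi(r)\le2(V-V_0)$, and in any configuration every contact satisfies
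\begin{equation}\label{bounded}
\phi(r_{ij})\le\max\{\phi(1-\kappa),\,2(V-V_0)\}.
\end{equation}
It also follows that, if $V<V_0+1$, all contacts are longer than $1-\kappa$.

\emph{A trial configuration.} Divide each maximal hydrophobic run of the sequence into consecutive pairs and at most one remaining residue. Let $n_2$ be the number of pairs, and let $n_1=n-2n_2$. The limiting probability that a residue occupies an even place in a hydrophobic run is $(1-p)\sum_{j\ge1}p^{2j}$. By the law of large numbers, almost surely
\begin{equation}\label{lln}
\frac{n_2}N\to\frac{p^2}{1+p},\qquad\frac{n_1}N\to\frac{p(1-p)}{1+p}.
\end{equation}
The face-centred cubic lattice with nearest-neighbour distance $1$ has pieces of $v$ sites with $6v-O(v^{2/3})$ nearest-neighbour edges. Put the pairs on such a piece, one pair to a site. This is allowed because $V$ has no term for chain neighbours. Put the remaining residues on a distant piece.

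An edge of the first piece gives four contacts, and an edge of the second gives one. A contact is lost only when chain neighbours fall on adjacent sites. For a random assignment of the pairs, the expected loss is $O(1)$. Hence
\begin{equation}\label{trial}
-V_0\ge6n_1+24n_2-O(n^{2/3}).
\end{equation}

\emph{Structure of ground macrostates.} In a ground macrostate choose a configuration with $V<V_0+1$, and write $\Gamma$ for its contacts. Colour each block alternately white and black, starting with either colour. Two residues of the same colour are more than $1-\kappa$ apart. By (K), in every such colouring each residue has at most $12$ contacts of each colour. Thus $\Delta=24$.

Start every block with white. The number $n_b$ of black residues is then at most $n_2$. Counting white--white, black--black and mixed contacts, we find
\begin{equation}\label{count}
-V\le|\Gamma|\le6(n-n_b)+6n_b+12n_b\le6n_1+24n_2 .
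\end{equation}
By \eqref{trial}, these inequalities are all tight up to $O(n^{2/3})$. So $n_b=n_2-O(n^{2/3})$, and all but $O(n^{2/3})$ black residues have $24$ contacts. We call a residue with $24$ contacts \emph{saturated}.

A black residue in the interior of a block is not saturated. Indeed, its two white chain neighbours are more than $2/3$ apart, so one of them lies in its shell. By (K), at most $11$ places remain for white contacts. A block of length $\ell\ge3$ has at least $\ell/4$ interior black residues. Hence long blocks contain $O(n^{2/3})$ residues in total. Up to $O(n^{2/3})$, there are therefore $n_2$ doublets and $n_1$ singlets. This proves (R1), with $\gamma=6(1+3p)/(1+p)$.

Exchange the colours in all doublets and repeat \eqref{count}. We find that both residues are saturated in all but $O(n^{2/3})$ doublets. A saturated residue cannot be in contact with exactly one residue of a singlet or doublet, since recolouring that block would give it $13$ contacts of one colour.

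Now discard the $O(n^{2/3})$ contacts of long blocks and of doublets that contain an unsaturated residue. What remains splits into two sets. The set $\Gamma_2$ joins doublets to doublets, always by all four possible contacts. The set $\Gamma_1$ joins singlets to singlets. Saturation and \eqref{count} give
\[
|\Gamma_2|=24n_2+O(n^{2/3}),\qquad|\Gamma_1|=6n_1+O(n^{2/3}).
\]

\emph{Mean energies.} For contacts, the numbers $\langle1+\phi(r_{ij})\rangle_\alpha$ are nonnegative. By Lemma~\ref{phys}(a), their sum tends to $|\Gamma|+V_0=O(n^{2/3})$ as $g\to\infty$. By \eqref{bounded}, they are bounded by a constant for large $g$. The sum of their squares is thus $O(n^{2/3})$. Together with Lemma~\ref{phys}(a), this gives (R2).

\emph{The levels.} Any $v\ge1$ white residues have at most $6(v-1)$ contacts among themselves. This is clear for $v\le3$. For $v\ge4$, at least four of them lie on the boundary of their convex hull. By (K), the degrees then sum to at most $12v-12$.

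Represent each singlet or doublet by its white residue, and apply this bound to each component. For every $F\subset\Gamma$ we get
\[
n\rho_\alpha(F)\ge\frac{|F\cap\Gamma_2|}{24}+\frac{|F\cap\Gamma_1|}{6}.
\]
The rank is at most the number of blocks touched. So equality holds up to $O(n^{2/3})$ for $F=\emptyset$, $\Gamma_2$ and $\Gamma$. By \eqref{lln}, $|\Gamma_2|/|\Gamma|\to4p/(1+3p)=q_*$. Hence (R4) holds with
\[
I(q)=\frac\gamma{24}\min(q,q_*)+\frac\gamma6\max(q-q_*,0).
\]
The only corner of this function is at $q_*$.
\end{proof}

Ground macrostates with different contacts are separated by a barrier of at least $g$ in the Lennard-Jones energy. Along a continuous path, a contact can appear or disappear only at length $1$, where $\phi=-1$. At a moment of change, the configuration has all the contacts of nearby configurations and satisfies $V\ge V_0$. Nearby configurations with fewer contacts therefore have $V\ge V_0+1-o(1)$.

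We turn to deeper hierarchies and longer cutoffs. Put $a=2^{1/6}\sLJ$, which is the minimum point of $U_{\rm LJ}$. A \emph{micelle of size $\ell\ge2$} is a component of the contact graph made of $\ell$ singlets, which can be numbered so that two are in contact exactly when their numbers differ by at most three. Sizes $2$, $3$ and $4$ give a segment, a triangle and a tetrahedron. A \emph{micellar ensemble} is the Gibbs distribution conditioned to have prescribed numbers of micelles of each size, with all other hydrophobic residues unlinked.

\begin{theorem}\label{micelle}
Let $0=q_0<q_1<\dots<q_h=1$ and $\rc>a$. If $h>3$, assume also that $\rc<a\sqrt{5/2}$. For every sequence with $\liminf n/N>0$, in the regime \eqref{regime}, there is a regular micellar ensemble whose levels are exactly $q_0,\dots,q_h$.
\end{theorem}

\begin{proof}
Use the sizes $2,\dots,h+1$. Choose their numbers so that the micelles of size $h+2-j$ carry a fraction $q_j-q_{j-1}+o(1)$ of all contacts, and $O(1)$ residues remain unlinked. We can fill each micelle with residues whose indices have the same parity, so that it contains no chain neighbours.

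Place the residues of a micelle at consecutive vertices of the Boerdijk--Coxeter helix
\[
x_j=a\Bigl(\tfrac{3\sqrt3}{10}\cos j\vartheta,\ \tfrac{3\sqrt3}{10}\sin j\vartheta,\ \tfrac j{\sqrt{10}}\Bigr),\qquad\cos\vartheta=-\tfrac23 .
\]
Here $|x_j-x_0|^2/a^2=\frac{27}{50}(1-\cos j\vartheta)+j^2/10$. This equals $1$ for $j=1,2,3$, equals $8/3$ for $j=4$, and is at least $5/2$ for $j\ge5$. Placing the micelles far apart gives exactly the required contacts, each with $\phi=-1$. So the ensemble is not empty, and all its macrostates have $V_\alpha=-|\Gamma_\alpha|$. Condition (R1) holds by construction, and Lemma~\ref{phys} gives (R2) and (R3).

A micelle of size $\ell$ has $e_\ell$ contacts, where $e_2=1$ and $e_\ell=3\ell-6$ for $\ell\ge3$. The ratios $d_\ell=e_\ell/(\ell-1)$ are $1,\frac32,2,\frac94,\dots$, and they increase strictly. Any $v\ge2$ residues of such a micelle have at most $e_v\le d_\ell(v-1)$ contacts among themselves. If $F^{(\ell)}$ is the part of $F$ in micelles of size $\ell$, then
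\[
n\rho_\alpha(F)\ge\sum_\ell|F^{(\ell)}|/d_\ell,
\]
with equality for unions of whole micelles. Thus (R4) holds, and $I$ has slope $\gamma/d_{h+2-j}$ on $[q_{j-1},q_j]$. These slopes are distinct.
\end{proof}

At the cutoff $\rc=4\sLJ$ of \cite{bz}, this gives two intermediate levels at arbitrary positions. At the shorter cutoff, every finite ultrametric $D^0$ of diameter at most $1$ is a limiting distance matrix. To obtain it, include the numbers $1-D^0_{ml}$ among the levels, and impose them only on the $M-1$ edges of a maximum spanning tree. All the other distances then take the required values without being constrained.

We can now evaluate the statistics of \cite{bz} for $M=50$. In that work a triangle is trivially ultrametric if all its sides agree within $5\%$. It is nontrivially ultrametric if the two longest sides agree within $5\%$ and the third is at least $10\%$ shorter. Replicas with overlap above $0.8$ are treated as duplicates. In each of the following cases, with probability at least $1-e^{-cN\ln N}$, there are no duplicates and all $19600$ triangles are ultrametric. We write $f_{\rm nontriv}$ for the nontrivial fraction.

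\begin{enumerate}
\item Take the full Gibbs distribution of Theorem~\ref{equil} with $p=0.4$, so that $q_*=8/11$. Couple the replicas in two paths of $25$, with threshold $q_*$. The distances tend to $3/11$ inside each group and to $1$ between the groups. Hence $f_{\rm nontriv}=1-2\binom{25}3/19600\approx76.5\%$.

\item Take $\rc=4\sLJ$ and the levels $1/3$ and $2/3$. Use a binary tree that ends in four groups of $12$, $12$, $13$ and $13$ replicas. Only triples inside one group are equilateral, so $f_{\rm nontriv}=1-1012/19600\approx94.8\%$.

\item In the same ensemble, couple each replica $m$ only to one additional reference replica, with threshold $t_m$. Given the reference, the $50$ replicas are independent, and $q_{ml}\to\min(t_m,t_l)$. Assign the thresholds $0$, $1/3$ and $2/3$ to $11$, $13$ and $26$ replicas. Then $f_{\rm nontriv}=\bigl[11\binom{39}2+13\binom{26}2\bigr]/19600\approx63.1\%$.

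\item At the shorter cutoff of Theorem~\ref{micelle}, take $50$ leaves of a binary tree of depth six, with distances $0.85^j$ for $j=0,\dots,5$. Then $f_{\rm nontriv}=100\%$.
\end{enumerate}

It should be stressed that conditioning alone does not create ultrametricity. Take a sequence with even $n$ and no adjacent hydrophobic residues. Give equal weights to all macrostates in which these residues form $n/2$ micelles of size two. This ensemble is regular, and its only levels are $0$ and $1$.

Impose $q_{12},q_{13}\ge t$ with $0<t<1$. By Theorem~\ref{main}, both overlaps tend to $t$. Given the first replica, the other two are independent, and their laws are invariant under all permutations that preserve its contacts. Each of its contacts is therefore retained with probability $t+o(1)$, and any other pair is a contact with probability $O(1/n)$. Summing the squares of these probabilities shows that the mean of $q_{23}$ tends to $t^2<t$. So the strong triangle inequality fails, and the restriction to levels in Theorem~\ref{main} cannot be removed.

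\section{Conclusion and perspectives}

We have proved an asymptotically exact ultrametric law for coupled replicas of the toy protein model, for individual sequences and with no hierarchy built into the energy. Two replicas that share a set of contacts lose entropy in proportion to the rank of that set. They therefore share the densest contacts first. Submodularity makes the optimal sets nested, and nested shared sets give the strong triangle inequality. In equilibrium, the two densities of contacts come from the paired and the unpaired hydrophobic residues of the random sequence. This is why the level $4p/(1+3p)$ depends only on the composition.

The results have definite limitations. The bounds in \eqref{regime} depend on $N$ and are not explicit, so no claim is made about $N=128$, $\eLJ=5$ and $\kb=10$. The fractions in Section 4 depend on the chosen constraints, and they are not predictions for simulated annealing. Theorem~\ref{equil} needs a narrow well. It also relies on the rule of the model that chain neighbours have no Lennard-Jones interaction, which lets two of them share a site of a packing. The micellar states are local minima of $V$, but micelles can merge when they meet, so these ensembles describe a restricted equilibrium.

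The first open problem is to find the equilibrium levels for $\rc=4\sLJ$, which requires information on three-dimensional Lennard-Jones ground states. The second is to keep the attraction and the bonds fixed as the chain grows. The third is dynamical. Replicas coupled to one reference state form a comb-shaped tree, and the replicas of \cite{bz} all start from one configuration. It would be interesting to know whether an unequal memory of that configuration explains the asymmetric dendrogram reported there.

\end{document}
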